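# A short proof of global regularity for two-dimensional compressible MHD with bulk viscosity $\rho^\beta$, $\beta>1$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove global existence and uniqueness of classical solutions of the Vaigant–Kazhikhov model of two-dimensional compressible MHD, for large data with vacuum and all $\beta,\gamma>1$. The density bound follows from the energy identity, Hoff's two energy estimates and the Cauchy–Pompeiu formula. It needs no preliminary higher integrability of the density, no commutator estimates for singular integrals and no Hardy–BMO duality.

## 1. Introduction

### 1.1 The theorem

Fix $\mu,\nu>0$ and $\beta,\gamma>1$, and write $\dot h=h_t+u\cdot\nabla h$. The system is

$$
\begin{aligned}
&\rho_t+\operatorname{div}(\rho u)=0,\qquad \rho\dot u+\nabla P=\mathcal L_\rho u+\operatorname{div}M,\\
&\dot H-\nu\Delta H=H\cdot\nabla u-H\operatorname{div}u,\qquad \operatorname{div}H=0,
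\end{aligned}\tag{1.1}
$$

where

$$P=\rho^\gamma,\qquad \mathcal L_\rho u=\mu\Delta u+\nabla\big((\mu+\rho^\beta)\operatorname{div}u\big),\qquad M=H\otimes H-\tfrac12|H|^2I .$$

We consider three settings, with a reference density $\tilde\rho$:

- **(a)** $\Omega=\mathbb T^2$ and $\tilde\rho=0$.
- **(b)** $\Omega=\mathbb R^2$ and $\tilde\rho>0$.
- **(c)** $\Omega=\mathbb R^2$, $\tilde\rho=0$, and $(1+|x|)^a\rho_0\in L^1$ for some $a>0$.

For some $q\in(2,\infty)$, the data satisfy

$$
\begin{gathered}
0\le\rho_0\not\equiv0,\qquad \rho_0-\tilde\rho\in L^2\cap W^{2,q},\qquad u_0,H_0\in H^2,\qquad\operatorname{div}H_0=0,\\
\mathcal L_{\rho_0}u_0-\nabla P_0+\operatorname{div}M_0=\sqrt{\rho_0}\,g\quad\text{with }g\in L^2 .
\end{gathered}\tag{1.2}
$$

Put $U=(u,H)$. We abbreviate $L^r(0,T;V)$ and $C([0,T];V)$ to $L^rV$ and $CV$, where $T<\infty$ is arbitrary. A solution is *classical* if it is continuous for $t\ge0$ and the derivatives in (1.1) are continuous for $t>0$.

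**Theorem.** *Assume (1.2) in one of the settings (a)–(c).*

*(i) There is a global classical solution of (1.1), unique in the class*

$$\rho,H\in L^\infty L^\infty,\quad \nabla U\in L^2(L^2\cap L^\infty),\quad \sqrt\rho\,\dot u\in L^2L^2,\quad \dot H\in L^2H^1 .\tag{1.3}$$

*It satisfies $\rho\ge 0$ and $\rho-\tilde\rho,\ P-\tilde\rho^\gamma\in CW^{2,q}$.*

*(ii) In case (a), and in case (b) if $\nabla^2P_0\in L^2$,*

$$
\begin{gathered}
\rho_t\in CL^q,\quad U\in CH^2\cap L^2H^3,\quad \sqrt t\,U\in L^\infty H^3,\quad tU\in L^\infty W^{3,q},\\
U_t\in L^2H^1,\quad \sqrt t\,U_t\in L^2H^2\cap L^\infty H^1,\quad tU_t\in L^\infty H^2,\\
\sqrt t\,(\sqrt\rho\,u_{tt},H_{tt})\in L^2L^2,\quad t(\sqrt\rho\,u_{tt},H_{tt})\in L^\infty L^2,\quad t\nabla U_{tt}\in L^2L^2 .
\end{gathered}\tag{1.4}
$$

*In the remaining cases (1.4) holds on every disc.*

Case (a) is the main theorem of Mei [M, Theorem 1.1], with all its conclusions. The condition $\rho_0\not\equiv0$ is implicit there, since uniqueness fails without it.

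Part (i) also gives existence and uniqueness under the hypotheses of Mei's whole-plane variants [M, Theorems 1.4 and 1.6], without his restriction $\gamma\le2\beta$. The regularity asserted in those variants needs correction, as Section 6 shows.

- In case (b), the condition $\nabla^2P_0\in L^2$ is necessary for (1.4) on the whole plane. We also recover Mei's weighted energy bounds, for every power weight. This uses the weight on $H_0$ that appears in his proof but not in his statement.
- In case (c), the assertion $u\in CH^2(\mathbb R^2)$ is false. The theorem above replaces it, and we do not claim the weighted norms listed with it.

### 1.2 Previous results

For $H=0$, Vaigant and Kazhikhov [VK] proved global regularity for $\beta>3$. Jiu, Wang and Xin [JWX] allowed vacuum, and Huang and Li [HL] reached $\beta>4/3$.

Mei [M] adapted these methods to MHD and stated the result for $\beta>1$. The final step of that argument has a gap. In [M, Lemma 3.8] a parameter $\sigma$ must be $O((\sup\rho)^{-\beta/2})$, yet the constant $C(\sigma)$ is treated as independent of $\sup\rho$.

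For $H=0$, the range $\beta>1$ was recently settled by Fan, Jiang, Li and Lü [FJLL], who also allow more general viscosities and obtain bounds uniform in time. The endpoint $\beta=1$ is due to Fan, Huang and Lei [FHL] on the torus, and to Li, Liang and Ye [LLY] in the plane. We do not pursue these refinements. For MHD with $\beta>1$, Li, Lu and Shang [LLS] construct weak solutions, and strong solutions for a particular family of data.

### 1.3 What is new

The proofs in [M, FJLL, FHL, LLY] first establish higher integrability of $\rho$ through the nonlocal potential $\Delta^{-1}\operatorname{div}(\rho u)$, and all use commutator estimates for Riesz transforms. For example, [FJLL] combines the Coifman–Rochberg–Weiss theorem, Trudinger's inequality, a pressure estimate, the Hardy–BMO estimate for Jacobians, interpolation with tracked constants, and a summation over density levels.

We replace this by a single bootstrap. Its unknown is not $\sup\rho$, but

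$$N\approx\int_0^T\big(\|\text{effective flux}\|_\infty+\|\text{vorticity}\|_\infty+\|H\|_\infty^2\big)\,dt .$$

With this choice, the cubic terms in Hoff's first estimate need no cancellation. The pressure is controlled by splitting the domain where it exceeds twice the supremum of the flux. A local potential estimate, which is insensitive to vacuum, then gives

$$N\le CN^{(1+\kappa)/2}\sqrt{\log N}\qquad\text{with }\kappa<1 .$$

The argument is the same on the torus and in the plane, and uses no spatial weights. In addition, the two highest-order energy estimates of [M] are replaced by one.

Several ingredients are known.

- The two material energy estimates are Hoff's [H1]. The logarithmic form of the first appears in [D, HL], and that of the second in [FJLL].
- The equation at a maximum of $\rho$, and the inclusion of $\int P^2/(2\mu+\rho^\beta)$ in the energy, appear in [FHL] for $\beta=1$.
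- Integrating the Lorentz term by parts in time follows [M].
- The splitting into three scales in Lemma 1 is in the spirit of [BG].

## 2. Notation and standard tools

We write $\|\cdot\|_p$ for the $L^p(\Omega)$ norm, $\lesssim$ for an inequality up to a constant, and $*$ for any bilinear product with constant coefficients. Set

$$d=\operatorname{div}u,\quad \omega=\partial_1u_2-\partial_2u_1,\quad b=2\mu+\rho^\beta,\quad Q=P-\tilde\rho^\gamma,\quad F=bd-Q,\quad G=F+i\mu\omega .$$

Identify vectors with complex numbers and let $2\bar\partial=\partial_1+i\partial_2$. Then $\mathcal L_\rho z=2\bar\partial(b\operatorname{div}z+i\mu\operatorname{curl}z)$, so the momentum equation reads

$$2\bar\partial G=\rho\dot u-\operatorname{div}M .\tag{2.1}$$

Let $\mathcal Dh=h_t+\operatorname{div}(hu)=\dot h+hd$, so that $\int\mathcal Dh=\frac{d}{dt}\int h$. Direct differentiation gives

$$
\begin{gathered}
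\mathcal D(\rho h)=\rho\dot h,\qquad \mathcal D[k(\rho)]=(k-\rho k')\,d,\\
(\nabla h)^{\displaystyle\cdot}=\nabla\dot h+\nabla u*\nabla h,\qquad \mathcal D\operatorname{div}\Sigma=\operatorname{div}(\dot\Sigma+\nabla u*\Sigma).
\end{gathered}\tag{2.2}
$$

We use the Sobolev and Poincaré inequalities and the Gagliardo–Nirenberg inequalities, in particular

$$\|z\|_4^2\lesssim\|z\|_2\|z\|_{H^1},\quad \|z\|_\infty^2+\|\nabla z\|_2^2\lesssim\|z\|_2\|z\|_{H^2},\quad \|\nabla z\|_4^2\lesssim\|z\|_\infty\|\Delta z\|_2 .\tag{2.3}$$

We also use the $L^p$ elliptic estimates, $1<p<\infty$, for $\bar\partial$, $\Delta$ and the div–curl system.

Three further standard facts are needed only after the density has been bounded.

**The logarithmic inequality** [BKM, HLX]. For $q>2$,

$$\|\nabla z\|_\infty\lesssim(\|\operatorname{div}z\|_\infty+\|\operatorname{curl}z\|_\infty)\log(2+\|\nabla^2z\|_q)+\|\nabla z\|_2+1 .\tag{2.4}$$

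**The square-root inequality** [LV]. If $h\ge0$ is a constant plus a $W^{2,p}$ function, $2\le p<\infty$, then

$$\big\||\nabla h|^2/h\big\|_p\lesssim\|\nabla^2h\|_p,\qquad\text{hence}\qquad\|\nabla^2h^s\|_p\lesssim\|h\|_\infty^{s-1}\|\nabla^2h\|_p\quad(s\ge1).\tag{2.5}$$

The quotient is taken to be zero where $h=0$. To prove this, replace $h$ by $h+\varepsilon$ and apply Hölder's inequality to the identity

$$(p-1)\int|\partial_ih|^{2p}h^{-p}=(2p-1)\int|\partial_ih|^{2p-2}h^{1-p}\partial_i^2h .$$

**Local existence without vacuum** [VH, K]. Call a solution *smooth* if $\inf\rho>0$ and $w=(\rho-\tilde\rho,U)$ is smooth in time with values in every $H^k$. Smooth data generate a smooth solution on a maximal interval $[0,T^*)$. If $T^*<\infty$, then $\|1/\rho\|_\infty+\|w\|_{W^{1,\infty}}$ is unbounded as $t\to T^*$. Indeed, while that quantity is bounded, the usual energy estimate with Moser's inequalities gives $\frac d{dt}\|w\|_{H^k}^2\le C_k\|w\|_{H^k}^2$.

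## 3. The density bound

**Lemma 1.** *Let $G,v,h,\rho$ be smooth, with $2\bar\partial G=\rho v+h$ on $\Omega$ and $0\le\rho\le R$. For $0<2r\le\ell\le1$,*

$$\|G\|_\infty\lesssim\frac{\|G\|_2}{\ell}+\sqrt{\log\frac\ell r}\,\Big(\sqrt R\,\|\sqrt\rho\,v\|_2+\|h\|_2\Big)+rR\|\nabla v\|_2+\sqrt r\,\|h\|_4 .$$

*Proof.* By translation it suffices to estimate $G(0)$. Functions on the torus are regarded as periodic. Let $D_r=\{|y|<r\}$. The Cauchy–Pompeiu formula, applied to $G$ times a cutoff at scale $\ell$, gives

$$|G(0)|\lesssim\ell^{-2}\int_{D_\ell}|G|+\int_{D_\ell}\frac{\rho|v|+|h|}{|y|}\,dy .$$

Apply Cauchy–Schwarz to the first integral, and to the second over $D_\ell\setminus D_r$. This gives the first two terms of the claim.

Let $v_r$ be the mean of $v$ on $D_r$. Since $\||y|^{-1}\|_{L^{4/3}(D_r)}\lesssim\sqrt r$ and $\|v-v_r\|_{L^4(D_r)}\lesssim\sqrt r\,\|\nabla v\|_2$,

$$\int_{D_r}\frac{\rho|v-v_r|+|h|}{|y|}\lesssim rR\|\nabla v\|_2+\sqrt r\,\|h\|_4 .$$

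Finally, let $m=\int_{D_r}\rho$. For every $s>0$ we have $\int_{D_r}\rho/|y|\le2\pi Rs+m/s$, so this integral is $\lesssim\sqrt{Rm}$. Therefore

$$\int_{D_r}\frac{\rho|v_r|}{|y|}\lesssim\sqrt R\,\|\sqrt\rho\,v_r\|_{L^2(D_r)}\lesssim\sqrt R\,\|\sqrt\rho\,v\|_2+rR\|\nabla v\|_2,$$

by Poincaré's inequality on $D_r$. ∎

Define the energy density

$$\mathcal E=\tfrac12\rho|u|^2+\tfrac12|H|^2+\Psi,\qquad \Psi=\frac{\rho^\gamma-\tilde\rho^\gamma-\gamma\tilde\rho^{\gamma-1}(\rho-\tilde\rho)}{\gamma-1}.$$

Then

$$Q^2\le C_\gamma(\rho^\gamma+\tilde\rho^\gamma)\Psi .\tag{3.1}$$

Indeed, both sides are homogeneous of degree $2\gamma$ in $(\rho,\tilde\rho)$. On the segment $\rho+\tilde\rho=1$, both vanish only at $\rho=\tilde\rho$, and exactly to second order.

**Proposition 2.** *For any $\tilde\rho\ge0$, a smooth solution on $[0,T]\times\Omega$ satisfies*

$$\sup_{[0,T]}\Big(\|\rho\|_\infty+\|Q\|_2+\|G\|_{H^1}+\|H\|_{H^2}+\|\sqrt\rho\,\dot u\|_2+\|\dot H\|_2\Big)+\int_0^T\Big(\|d\|_\infty+\|\nabla\dot U\|_2^2\Big)dt\le C .$$

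*The constant depends only on $\mu,\nu,\beta,\gamma$ and on upper bounds for $T$, $\tilde\rho$ and the initial values of $\|\rho\|_\infty$, $\int\mathcal E$, $\|\nabla u\|_2$, $\|H\|_{H^2}$ and $\|\sqrt\rho\,\dot u\|_2$.*

*Proof.* Testing the equations for $u$ and $H$ with $u$ and $H$ gives

$$\frac d{dt}\int\mathcal E+E=0,\qquad E=\int\big(bd^2+\mu\omega^2+\nu|\nabla H|^2\big).$$

Thus $\sup_t\int\mathcal E+\int_0^TE\lesssim1$. Define

$$f(t)=1+\|G\|_\infty+\|H\|_\infty^2,\qquad N=2+\int_0^Tf\,dt,\qquad R(t)=\max\{1+\tilde\rho,\ \|\rho(t)\|_\infty\},$$

$$A(t)=1+\int\Big(\frac{F^2+Q^2}{b}+\mu\omega^2+|\nabla H|^2\Big),\qquad B(t)=1+\|\sqrt\rho\,\dot u\|_2+\|\Delta H\|_2 .$$

We shall prove $N\lesssim1$. All implicit constants are independent of $N$.

Since $d=(F+Q)/b$ and $b\ge2\mu$,

$$\|\nabla u\|_2^2+\|F/b\|_2^2+\|Q/b\|_2^2\lesssim A,\qquad \|G\|_2^2+\|Q\|_2^2\lesssim R^\beta A .\tag{3.2}$$

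Since $\|H\|_2\lesssim1$, (2.3) gives

$$
\begin{gathered}
\|H\|_\infty^2+\|\nabla H\|_2^2\lesssim B,\qquad \|\nabla H\|_4^2\lesssim\|H\|_\infty B,\qquad\|M\|_2^2\lesssim1+\|\nabla H\|_2^2,\\
\|\operatorname{div}M\|_2\lesssim B,\qquad\|\operatorname{div}M\|_4\lesssim B^{5/4}.
\end{gathered}\tag{3.3}
$$

**Step 1: the density in terms of $N$.** Let $\theta(s)=2\mu\log s+s^\beta/\beta$. The continuity equation says

$$\theta(\rho)^{\displaystyle\cdot}+\rho^\gamma=\tilde\rho^\gamma-F .$$

The function $R$ is Lipschitz. At an interior time where it is differentiable, there are two possibilities. Either $R=1+\tilde\rho$ and $R'=0$, or the value $R$ is attained by $\rho$ at a point where $\nabla\rho=0$ and $\rho_t=R'$. In both cases $\frac d{dt}\theta(R)+R^\gamma\lesssim f$. Hence

$$\sup_{[0,T]}R^\beta+\int_0^TR^\gamma\,dt\lesssim N .\tag{3.4}$$

**Step 2: the pressure.** Let $\sigma=\max\{0,1-\beta/\gamma\}$.

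Where $|Q|\ge2f$, we have $|Q|\le2|F+Q|=2b|d|$, so $Q^2/b\le4bd^2$.

Where $|Q|<2f$, we have $\rho^\gamma\lesssim f$, so (3.1) gives $Q^2/b\lesssim f^\sigma\Psi$.

Also $F^2/b\le2bd^2+2Q^2/b$. Therefore $A\lesssim E+f^\sigma$.

The hypotheses $\beta,\gamma>1$ imply

$$\kappa:=\max\Big\{\frac1\beta,\ \frac1\gamma+\sigma\Big\}=\max\Big\{\frac1\beta,\ \frac1\gamma,\ 1-\frac{\beta-1}{\gamma}\Big\}<1 .$$

By (3.4) and Hölder's inequality in time,

$$\int_0^TRA\,dt\lesssim\sup R\int_0^TE\,dt+\Big(\int_0^TR^\gamma dt\Big)^{1/\gamma}\Big(\int_0^Tf\,dt\Big)^\sigma\lesssim N^\kappa .\tag{3.5}$$

**Step 3: the first material energy estimate.** Testing the momentum equation with $\dot u$ gives

$$\|\sqrt\rho\,\dot u\|_2^2+\int\big(F\operatorname{div}\dot u+\mu\omega\operatorname{curl}\dot u+M:\nabla\dot u\big)=0 .$$

We have $\nabla\dot u=\mathcal D\nabla u+O(|\nabla u|^2)$ and $|F|+|\omega|+|M|\lesssim f$. So the integrand equals

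$$F\,\mathcal Dd+\mathcal D\Big(\frac\mu2\omega^2+M:\nabla u\Big)-\dot M:\nabla u+O(f|\nabla u|^2).$$

The induction equation gives $|\dot M|\lesssim\sqrt f\,|\Delta H|+f|\nabla u|$. Moreover,

$$F\,\mathcal Dd=\tfrac12\mathcal D(F^2/b)+\tfrac12F^2\,\mathcal D(1/b)+F\,\mathcal D(Q/b).$$

By (2.2), $|\mathcal D(1/b)|\lesssim|d|/b$ and $|\mathcal D(Q/b)|\lesssim(1+|Q|)|d|/b$. The last two terms are therefore $O\big(f|d|(|F|+|Q|)/b\big)$. Using (3.2), we obtain

$$\frac d{dt}\int\Big(\frac{F^2}b+\mu\omega^2+2M:\nabla u\Big)+2\|\sqrt\rho\,\dot u\|_2^2\lesssim fA+\sqrt{fA}\,B .\tag{3.6}$$

Next, (2.2) gives

$$\mathcal D(Q^2/b)=-\zeta d\,\frac{Q^2}b-2\gamma\tilde\rho^\gamma\frac{Qd}b,\qquad \zeta=2\gamma-1-\frac{\beta\rho^\beta}b .$$

The coefficient $\zeta$ is bounded. If $\gamma\ge\beta$, then $\zeta>0$ and $-d\le(\tilde\rho^\gamma-F)/b\lesssim f$. If $\gamma<\beta$, then $|Q|\lesssim b$, so $|d|\lesssim f$. In either case $-\zeta d\lesssim f$, and

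$$\frac d{dt}\int\frac{Q^2}b\lesssim fA .\tag{3.7}$$

Test the induction equation with $-\Delta H$ and integrate the transport term by parts. By (3.3),

$$\frac d{dt}\|\nabla H\|_2^2+2\nu\|\Delta H\|_2^2\lesssim\|\nabla u\|_2\big(\|\nabla H\|_4^2+\|H\|_\infty\|\Delta H\|_2\big)\lesssim\sqrt{fA}\,B .\tag{3.8}$$

By (3.2) and (3.3), $2|\int M:\nabla u|\le\frac12A+C(1+\|\nabla H\|_2^2)$. Thus, for a large fixed $K$,

$$\tilde A=A+2\int M:\nabla u+K(1+\|\nabla H\|_2^2)$$

is comparable to $A$ and is at least $1$. Combining (3.6)–(3.8) with Young's inequality gives

$$\tilde A'+cB^2\le Cf\tilde A .\tag{3.9}$$

Dividing by $\tilde A$ and integrating gives $\int_0^TB^2/A\,dt\lesssim N$. Together with (3.5) and Cauchy–Schwarz, this yields

$$\int_0^T\sqrt R\,B\,dt\lesssim N^{(1+\kappa)/2}.\tag{3.10}$$

**Step 4: the second material energy estimate.** Here any polynomial bound in $N$ will suffice. Apply $\mathcal D$ to the equations for $u$ and $H$. By (2.2),

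$$\rho\ddot u-\mathcal L_\rho\dot u=\operatorname{div}S_1,\qquad \ddot H-\nu\Delta\dot H=\operatorname{div}S_2+J,\tag{3.11}$$

where

$$
\begin{aligned}
S_1&=\nabla u*\nabla u+\rho^\beta\,\nabla u*\nabla u+P*\nabla u+H*\dot H+H*H*\nabla u,\\
S_2&=\nabla u*\nabla H,\\
J&=\dot H*\nabla u+H*\nabla\dot u+H*\nabla u*\nabla u .
\end{aligned}
$$

Put $S=(S_1,S_2)$ and

$$Y=\tilde A^2+\|\sqrt\rho\,\dot u\|_2^2+\|\dot H\|_2^2 .$$

Since $\|\dot H-\nu\Delta H\|_2\lesssim\sqrt{AB}$, the quantity $\sqrt Y$ is comparable to $A+B$.

Equation (2.1) gives $\|\nabla G\|_2\lesssim\sqrt R\,B$. Hence

$$\|\nabla u\|_4^4\lesssim\|G\|_2^2\|G\|_{H^1}^2+\|Q/b\|_4^4\lesssim R^{2\beta+2\gamma}AY .$$

With $n=4\beta+2\gamma$, it follows from (3.3) that

$$\|S\|_2^2\lesssim R^{2\beta}\|\nabla u\|_4^4+R^{2\gamma}A+f\|\dot H\|_2^2+AB^2+fB^2\lesssim R^n(f+A)Y .$$

By (2.3),

$$\int\big(|J||\dot H|+|d||\dot H|^2\big)\lesssim\sqrt A\,\|\dot H\|_2\|\dot H\|_{H^1}+\sqrt f\,\|\dot H\|_2\big(\|\nabla\dot u\|_2+\|\nabla u\|_4^2\big).$$

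Test (3.11) with $\dot U=(\dot u,\dot H)$ and apply Young's inequality. Add the bound $(\tilde A^2)'\lesssim fY$ from (3.9). The result is

$$Y'+c\|\nabla\dot U\|_2^2\le CR^n(f+A)Y .$$

Since $R\lesssim N$ and $\int_0^T(f+A)\,dt\lesssim N$, division by $Y$ gives

$$\sup_{[0,T]}\log Y+\int_0^T\frac{\|\nabla\dot U\|_2^2}{Y}\,dt\lesssim N^{n+1}.\tag{3.12}$$

**Step 5: closing the estimate.** Apply Lemma 1 to (2.1), with $v=\dot u$, $h=-\operatorname{div}M$ and

$$L=N^{n+2},\qquad r=L^{-1}Y^{-1/4},\qquad \ell=\min\{1,LY^{-1/4}\}.$$

Then $L\le\ell/r\le L^2$, so the logarithmic term in the lemma is $\lesssim\sqrt{\log N}\,\sqrt R\,B$. By (3.2)–(3.4) and $A+B\lesssim\sqrt Y$, the other terms satisfy

$$\frac{\|G\|_2}\ell\lesssim\sqrt{NA}+\frac NL\sqrt Y,\qquad rR\|\nabla\dot u\|_2\lesssim\frac NL\Big(\sqrt Y+\frac{\|\nabla\dot u\|_2^2}Y\Big),\qquad \sqrt r\,\|h\|_4\lesssim Y^{-1/8}B^{5/4}\lesssim B .$$

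Also $1+\|H\|_\infty^2\lesssim B$. Therefore

$$f\lesssim\sqrt{\log N}\,\sqrt R\,B+\sqrt{NA}+N^{-n-1}\Big(A+B+\frac{\|\nabla\dot u\|_2^2}Y\Big).$$

Integrating and using (3.5), (3.10) and (3.12), we get

$$N\lesssim N^{(1+\kappa)/2}\sqrt{\log N}.$$

The number $N$ is finite and $\kappa<1$, so $N\lesssim1$. Now (3.4) and (3.12) bound $R$, $Y$ and $\int_0^T\|\nabla\dot U\|_2^2$. The remaining bounds follow from (3.2), $\|\nabla G\|_2\lesssim\sqrt R\,B$ and $d=(F+Q)/b$. ∎

## 4. Higher derivatives

### 4.1 Approximate solutions

By (2.5), $P_0-\tilde\rho^\gamma\in L^2\cap W^{2,q}$. The compatibility condition gives $\nabla P_0\in L^2$.

For small $\delta>0$, let $\Phi(s)=(s^\gamma+\delta^\gamma)^{1/\gamma}$, and replace $\rho_0,\tilde\rho$ by $\Phi(\rho_0),\Phi(\tilde\rho)$. This leaves $\nabla P_0$ unchanged, and

$$\max\{s,\delta\}\le\Phi(s)\le s+\delta,\qquad0\le\Phi'\le1,\qquad0\le s\Phi''\le\gamma-1 .$$

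Thus $\Phi(\rho_0)-\Phi(\tilde\rho)$ is dominated by $|\rho_0-\tilde\rho|$, and it is bounded in $W^{2,q}$ by (2.5). The initial energy is bounded, because $\Psi\lesssim|\rho-\tilde\rho|$ in cases (a) and (c), and $\Psi\lesssim|\rho-\tilde\rho|^2$ in case (b). The new initial value of $|\sqrt\rho\,\dot u|$ is

$$\frac{\big|\sqrt{\rho_0}\,g+\nabla\big((\Phi(\rho_0)^\beta-\rho_0^\beta)\operatorname{div}u_0\big)\big|}{\sqrt{\Phi(\rho_0)}}\lesssim|g|+\sqrt\delta\,|\nabla^2u_0|+|\nabla u_0|\frac{|\nabla\rho_0|}{\sqrt{\rho_0}} .$$

This is bounded in $L^2$, again by (2.5).

Now mollify $P_0,u_0,H_0$. For fixed $\delta$ the density is at least $\delta$, so all the quantities just bounded converge as the mollification scale tends to zero. Choosing the scale small enough in terms of $\delta$, we obtain smooth data that converge to the given data, and to which Proposition 2 applies uniformly.

For the rest of this section, $(\rho,U)$ is the resulting smooth solution on $[0,T]$. Constants depend on the original data and on an upper bound for $T$, but not on $\delta$.

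Write $[z]=\|\sqrt\rho\,z\|_2+\|\nabla z\|_2$. Then

$$\|z\|_{L^2(D)}\lesssim[z],\qquad\|\sqrt\rho\,z\|_p\lesssim[z]\quad(2\le p<\infty),\tag{4.1}$$

where $D=\Omega$ in cases (a) and (b), and $D$ is any fixed disc in case (c). On the torus, the mean $z_D$ satisfies

$$\Big(\int\rho\Big)^{1/2}|z_D|\le\|\sqrt\rho\,z\|_2+C\|z-z_D\|_2,$$

so (4.1) follows from conservation of mass and the Poincaré and Sobolev inequalities. The plane is treated in §6.1.

Put $\phi=(1+\|\nabla\dot U\|_2^2)^{1/2}$. For $2\le p<\infty$, Proposition 2 and (4.1) give

$$\int_0^T\phi^2dt\lesssim1,\qquad\|H\|_\infty+\|\nabla U\|_p\lesssim1,\qquad\|\sqrt\rho\,\dot u\|_p+\|\dot H\|_p\lesssim\phi .$$

### 4.2 The density gradient

This step follows [HLX]. Let $q\le p<\infty$. By (2.1), $\|G\|_{W^{1,p}}\lesssim\phi$. Since $bd=F+Q$,

$$\|d\|_\infty+\|\omega\|_\infty\lesssim\phi,\qquad\|\nabla^2u\|_p\lesssim\phi\,(1+\|\nabla\rho\|_p).$$

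Applying (2.4) to $u/\phi$ gives $\|\nabla u\|_\infty\lesssim\phi\log(2+\|\nabla\rho\|_q)$. The continuity equation gives

$$\frac d{dt}\|\nabla\rho\|_p\lesssim\|\nabla u\|_\infty\|\nabla\rho\|_p+\|\nabla^2u\|_p .\tag{4.2}$$

Gronwall's inequality bounds first $\log(2+\|\nabla\rho\|_q)$, and then each $\|\nabla\rho\|_p$.

With $q^*=2q/(q-2)$, we now have $\|z\nabla\rho\|_2\lesssim\|z\|_{q^*}$. Hence $\|\nabla^2u\|_2\lesssim1+\|\nabla P\|_2$. Since $\dot P=-\gamma Pd$, inequality (4.2) also holds for $P$ with $p=2$, so $\|\nabla P\|_2\lesssim1$.

The induction equation gives

$$\|\nabla^3H\|_s\lesssim\|\nabla\dot H\|_s+\phi\qquad(s=2,q).\tag{4.3}$$

In summary,

$$\|\nabla\rho\|_p+\|\nabla U\|_{H^1}\lesssim1,\qquad\|\nabla U\|_\infty+\|\nabla^2U\|_p\lesssim\phi\qquad(q\le p<\infty).\tag{4.4}$$

### 4.3 One more energy estimate

Let $X=\|\sqrt\rho\,\ddot u\|_2^2+\|\ddot H\|_2^2$ and $W=\|\nabla\ddot U\|_2$. By (4.4), the sources in (3.11) satisfy

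$$\|S\|_2\lesssim1,\qquad\|\nabla S\|_2+\|J\|_2\lesssim\phi .$$

Pairing (3.11) with $\ddot U$ gives the first bound below. The second follows from (2.2).

$$X\lesssim\phi W+\phi^2,\qquad(\phi^2)'\lesssim\phi W+\phi^3 .\tag{4.5}$$

Apply $\mathcal D$ to (3.11). By (2.2), $\ddot U$ solves a system of the same form as $\dot U$ does, with sources $\hat S,\hat J$ satisfying

$$
\begin{aligned}
|\hat S|&\lesssim(1+|\nabla U|)\big(|\nabla\dot U|+|\nabla U|^2+|\dot H|\big)+|\dot H|^2+|\ddot H|,\\
|\hat J|&\lesssim|\nabla\ddot u|+|\dot H||\nabla\dot u|+|\nabla u|\big(|\ddot H|+|\nabla\dot u|+|\nabla u|^2+|\nabla u||\dot H|\big).
\end{aligned}
$$

Consequently,

$$\|\hat S\|_2\lesssim\phi^2+\sqrt X,\qquad\int\big(|\hat J||\ddot H|+|d||\ddot H|^2\big)\lesssim W\sqrt X+\phi X+\phi^2(\sqrt X+W).$$

Testing the new system with $\ddot U$ gives $X'+cW^2\lesssim\phi^4+\phi X$.

Set $Z=1+t\phi^2+t^2X$. By (4.5),

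$$Z'+ct^2W^2\le Ct\phi W+C\phi^2Z\le\tfrac c2t^2W^2+C\phi^2Z .$$

Put $\psi=\phi+\sqrt X$. Gronwall's inequality, followed by the first bound in (4.5), yields

$$\sup_{[0,T]}\big(t\phi^2+t^2\psi^2\big)+\int_0^T\big(\phi^2+t\psi^2+t^2W^2\big)dt\lesssim1 .\tag{4.6}$$

The $\bar\partial$ form of $\mathcal L_\rho$ gives $\|\nabla^2\dot u\|_2\lesssim\|\mathcal L_\rho\dot u\|_2+\|\nabla\dot u\|_{q^*}$. Interpolating the last term and using (3.11), we obtain

$$\|\nabla^2\dot U\|_2\lesssim\psi,\qquad\|\nabla\dot U\|_q\lesssim\phi^{2/q}\psi^{1-2/q}\lesssim t^{1/q-1}.\tag{4.7}$$

### 4.4 Second derivatives of the density

Let $y=1+\|\nabla^2\rho\|_q$. By (2.5),

$$\|\nabla^2b\|_q+\|\nabla^2Q\|_q\lesssim y,\qquad\big\||\dot u|\nabla\rho\big\|_q\le\|\sqrt\rho\,\dot u\|_{2q}\,\|\nabla\rho/\sqrt\rho\|_{2q}\lesssim\phi y .$$

Differentiate (2.1) once and $bd=F+Q$ twice. With (4.4) and (4.7), this gives

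$$\|\nabla^2G\|_q+\|\nabla^3u\|_q\lesssim t^{1/q-1}+\phi y .$$

The continuity equation then gives

$$y'\lesssim\|\nabla u\|_\infty y+\|\nabla\rho\|_{2q}\|\nabla^2u\|_{2q}+\|\nabla^3u\|_q\lesssim\phi y+t^{1/q-1}.$$

By Gronwall's inequality and (4.3),

$$\|(\nabla\rho,\nabla P,\nabla b)\|_{W^{1,q}}\lesssim1,\qquad\|\nabla^3U\|_q\lesssim t^{1/q-1}.\tag{4.8}$$

### 4.5 The norms in (1.4)

Here norms are taken over $\Omega$ in the two global cases of part (ii). Otherwise they are taken over a disc, and we use interior elliptic estimates on larger discs.

By (4.1), (4.4) and (4.7),

$$\|U\|_{H^2}\lesssim1,\qquad\|\dot U\|_{H^1}\lesssim\phi,\qquad\|\dot U\|_{H^2}\lesssim\psi .$$

By (4.8), $\nabla\rho$ is bounded and multiplication by $1/b$ is bounded on $H^2$. So (2.1) gives $\|G\|_{H^2}\lesssim\phi$, and then $\|U\|_{H^3}\lesssim\phi+\|\nabla^2P\|_2$.

On the torus or a disc, the last term is bounded by (4.8). In case (b) with $\nabla^2P_0\in L^2$, it is bounded by Gronwall's inequality, since

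$$\frac d{dt}\|\nabla^2P\|_2\lesssim\phi\|\nabla^2P\|_2+\|u\|_{H^3}.$$

Finally,

$$U_t=\dot U-u\cdot\nabla U,\qquad U_{tt}=\ddot U-u\cdot\nabla(\dot U+U_t)-u_t\cdot\nabla U .$$

Multiplication by an $H^2$ function is bounded on $L^2$, $H^1$ and $H^2$. Hence

$$
\begin{gathered}
\|U\|_{H^3}+\|U_t\|_{H^1}\lesssim\phi,\qquad\|U_t\|_{H^2}+\|U_{tt}-\ddot U\|_{H^1}\lesssim\psi,\\
\|(\sqrt\rho\,u_{tt},H_{tt})\|_2\lesssim\psi,\qquad\|U_{tt}\|_{H^1}\lesssim\psi+W .
\end{gathered}\tag{4.9}
$$

With (4.6) and (4.8), this bounds every norm in (1.4) uniformly in $\delta$.

## 5. Proof of the theorem

### 5.1 Existence

Fix $\delta$. Since $\int_0^T\|d\|_\infty dt\lesssim1$, we have $\rho\gtrsim\delta$. The energy therefore bounds $\|u\|_2$. By (4.4), (4.6) and (4.8), $\|(\rho,U)\|_{W^{1,\infty}}$ stays bounded as $t$ approaches any finite positive time. So the smooth solutions are global.

Let $\delta\to0$. By the uniform bounds and the Arzelà–Ascoli theorem, a subsequence of $(\rho,U)$ converges locally uniformly and in $CH^1_{\rm loc}$. The higher derivatives converge weakly. The limit solves (1.1) with the given data. By lower semicontinuity it satisfies (1.3), (4.8) and the bounds in (1.4). The limit of $\sqrt\rho\,u_{tt}$ is identified using the last bound in (4.9).

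It remains to check continuity. The embedding $L^2H^3\cap H^1(0,T;H^1)\subset CH^2$ gives $U\in CH^2$, on the sets specified in part (ii).

Let $z$ be $\rho-\tilde\rho$, $Q$, or one of their spatial derivatives of order at most two. By (4.4) and (4.8), $z$ solves a transport equation with $z_t+u\cdot\nabla z\in L^1L^q$ and $z(0)\in L^q$. Since $\nabla u\in L^1L^\infty$, integration along characteristics gives $z\in CL^q$. The assertion on $\rho_t=-\operatorname{div}(\rho u)$ follows.

Locally in $\{t>0\}\times\Omega$, both $\nabla^2U$ and $U_t$ are bounded in $W^{1,q}$ and continuous in time with values in $L^2$. By interpolation they are continuous functions. Hence the solution is classical.

### 5.2 Uniqueness

We compare solutions in Lagrangian coordinates, an idea used for compressible flow in [H2]. Given a classical solution in the class (1.3), let $\Xi$ be the gradient of its flow and $j=\det\Xi$. Both $\Xi$ and $\Xi^{-1}$ are bounded, and the density along the flow is $\rho_0/j$.

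Keep the names $u,H$ for the compositions with the flow. The system becomes

$$\Xi_t=\nabla u,\qquad\rho_0u_t=\operatorname{div}(a_1\nabla u+a_2),\qquad jH_t=\operatorname{div}(a_3\nabla H)+a_4\nabla u .$$

The coefficients $a_k=a_k(\rho_0,\Xi,H)$ are bounded, and Lipschitz in $(\Xi,H)$ on the relevant compact set. The tensors $a_1,a_3$ are uniformly positive, because

$$a_1\xi:\xi\ge\mu j|\xi\Xi^{-1}|^2,\qquad a_3\xi:\xi=\nu j|\xi\Xi^{-1}|^2 .$$

Take two solutions with the same data, indexed by $1,2$, and denote differences by a bar. Set

$$\Theta=\int\big(\rho_0|\bar u|^2+j_1|\bar H|^2+|\bar\Xi|^2\big),\qquad\Lambda=1+\|\nabla U_1\|_\infty+\|\nabla U_2\|_\infty+\|\partial_tH_2\|_4 .$$

By (1.3), $\Lambda\in L^2(0,T)$. Test the differences of the three equations with $\bar\Xi,\bar u,\bar H$. We have $|\bar a_k|\lesssim|\bar\Xi|+|\bar H|$ and

$$\int|\bar j|\,|\partial_tH_2|\,|\bar H|\lesssim\Lambda\|\bar\Xi\|_2\|\bar H\|_{H^1}.$$

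Therefore

$$\Theta'+c\|\nabla\bar U\|_2^2\lesssim\Lambda\sqrt\Theta\,\|\nabla\bar U\|_2+\Lambda\Theta .$$

In the plane $\bar u$ need not lie in $L^2$. There one tests with bounded truncations of $\bar u$, multiplied by cutoffs $\chi_k\uparrow1$ with $\|\nabla\chi_k\|_2\to0$, and passes to the limit.

Since $\Theta(0)=0$, Young's and Gronwall's inequalities give $\Theta=0$ and $\nabla\bar U=0$. Since $\rho_0\not\equiv0$, also $\bar u=0$. The flows coincide, and so do the solutions. ∎

## 6. Points specific to the plane

### 6.1 Proof of (4.1)

In case (b), Proposition 2 and (2.3) give

$$\tilde\rho^\gamma\|z\|_2^2=\int(P-Q)|z|^2\lesssim\|\sqrt\rho\,z\|_2^2+\|Q\|_2\|z\|_4^2\lesssim\|\sqrt\rho\,z\|_2^2+\|z\|_2\|\nabla z\|_2 ,$$

where the last step uses the scale-invariant form of (2.3) on $\mathbb R^2$. Hence $\|z\|_{H^1}\lesssim[z]$, which implies (4.1).

In case (c), we may assume $a\le1$. Write the approximate density as $\rho_1+\rho_2$, where both terms are nonnegative solutions of the continuity equation and $\rho_2(0)=\delta$. Since $\int_0^T\|d\|_\infty dt\lesssim1$, the function $\rho_2$ is comparable to $\delta$. Thus

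$$\|\sqrt{\rho_2}\,z\|_p\lesssim\sqrt\delta\,\|z\|_{H^1}\lesssim[z].$$

With the mollification scale small enough, $\rho_1(0)\to\rho_0$ in $L^1((1+|x|)^adx)$. The mass of $\rho_1$ is conserved, and

$$\frac d{dt}\int(1+|x|)^a\rho_1\le\int\rho_1|u|\lesssim1 .$$

So a fixed disc $D$ centred at the origin always carries half of this mass. The torus argument then gives $\|z\|_{H^1(D)}\lesssim[z]$.

The means of $z$ over $2^kD$ and $2^{k+1}D$ differ by at most $C\|\nabla z\|_2$. Consequently, for $2\le s<\infty$,

$$\|z\|_{L^s(2^kD)}\le C_s(k+1)2^{2k/s}[z].$$

This proves the first inequality in (4.1).

For the second, let $1/s+1/\tau=1/p$. On $2^kD\setminus2^{k-1}D$, the $L^\tau$ norm of $\sqrt{\rho_1}$ is $\lesssim2^{-ka/\tau}$. Choose $s$ so large that $2/s<a/\tau$. Hölder's inequality and summation over $k$ give $\|\sqrt{\rho_1}\,z\|_p\lesssim[z]$. ∎

### 6.2 Weighted energy in case (b)

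*If $\alpha>0$ and $(1+|x|)^\alpha\mathcal E(0)\in L^1$, then $(1+|x|)^{\alpha/2}(\sqrt\rho\,u,\sqrt\Psi,H)\in CL^2$.*

In case (b), $u$ is bounded by (4.1) and (4.4), and $\rho+\Psi\gtrsim1$. With (3.1), this gives $|U|^2+Q^2\lesssim\mathcal E$. The local energy identity therefore implies

$$\mathcal E_t+\operatorname{div}\mathcal F+c|\nabla U|^2\le0,\qquad|\mathcal F|\lesssim|u|\mathcal E+|Q||u|+|U||\nabla U|\lesssim\mathcal E+\sqrt{\mathcal E}\,|\nabla U| .$$

Let $w>0$ satisfy $|\nabla w|\le(\alpha+1)w$. Testing with bounded truncations of $w$ and using Gronwall's inequality gives $\sup_t\int w\mathcal E\lesssim\int w\mathcal E(0)$.

Take $w=(1+|x|)^\alpha\min\{1,e^{|x|-k}\}$ and let $k\to\infty$. The weighted tails tend to zero uniformly in time. Since the solution is continuous, the claim follows.

### 6.3 The restrictions in part (ii) are necessary

**Case (b).** Suppose (1.4) holds on $\mathbb R^2$. The momentum equation gives $\nabla^2P(t)\in L^2$ for almost every $t$. Solving the transport equation for $\nabla^2P$ backwards, with $u\in L^2H^3$, gives $\nabla^2P_0\in L^2$.

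This does not follow from the other hypotheses. For example, take $u_0=H_0=0$ and a smooth $P_0\ge\tilde\rho^\gamma$ equal to $\tilde\rho^\gamma+|x|^{-1}e^{-2|x|}(1+\sin e^{|x|})$ for large $|x|$.

**Case (c).** We use the virial argument of Xin [X]. Take $u_0=H_0=0$ and a radial $0\le\rho_0\in C_c^\infty$ that is not identically zero. The compatibility condition holds by (2.5), with $g$ compactly supported.

Then $H=0$, and uniqueness makes the solution radial, so $\omega=0$. Outside a transported disc containing the support of $\rho$, the momentum equation gives $\nabla d=0$. Since $d\in L^2$, we get $d=0$ and $u=c(t)x/|x|^2$ there.

Suppose $u(t)\in L^2$ for all $t$. Then $c=0$, so $\rho$ and $u$ are supported in a fixed disc. Test the momentum equation with $x$, and use $\frac d{dt}\int\rho^\beta=-(\beta-1)\int\rho^\beta d$. This gives

$$\frac d{dt}\Big(\int\rho u\cdot x-\frac2{\beta-1}\int\rho^\beta\Big)=\int\rho|u|^2+2\int\rho^\gamma\ge c_0>0,$$

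by conservation of mass and Hölder's inequality. But the quantity in parentheses is bounded above for all time, by the mass and energy bounds. This contradiction shows that (1.4) cannot hold on all of $\mathbb R^2$ for every $T$.
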